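\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Push}{\textnormal{\textsc{Push}}}

\title{Finding and Reconfiguring Independent Transversals\\ without Claw-Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Haxell, a graph whose vertices are partitioned into blocks either has an independent transversal or has $b$ blocks that are totally dominated by $2(b-1)$ vertices. Graf and Haxell made this alternative algorithmic, with $2+\eps$ in place of $2$, for graphs with no large claw. We remove the hypothesis on claws. For fixed $\eps$, our algorithm runs in time $n^{O(\log\log n)}$ on every graph. It runs in polynomial time on every graph if an arbitrarily small constant fraction of each block may stay undominated. On $r$-claw-free graphs, the exponent of the running time drops from polynomial in $r$ to logarithmic in $r$.

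The same bounds hold for transforming one independent transversal into another, where a recent algorithm of Hajebi and Haxell also requires claw-freeness.
\end{abstract}

\section{Introduction}

Many selection problems ask for one option from each of several lists, with no two chosen options in conflict. List coloring, hypergraph matching and max-min allocation all have this form~\cite{AFS,Haxell95,Haxell01}. Hall-type theorems often guarantee a solution, but their proofs use topology or a local search with no polynomial time bound. It is therefore a separate problem to find a solution, or to pass from one solution to another by small changes.

Throughout, $G=(V,E)$ is a graph on $n$ vertices, and $V$ is partitioned into $m$ non-empty \emph{blocks}. A \emph{partial transversal} is an independent set with at most one vertex in each block. It is an \emph{independent transversal} if it meets every block. For $D\subseteq V$, we write $N(D)$ for the set of vertices with a neighbor in $D$. The set $D$ \emph{dominates} a block $A$ if $A\subseteq N(D)$. Thus a vertex does not dominate itself, and $D$ may lie anywhere in $G$. The partitioned graph is \emph{$r$-claw-free} if no vertex has $r$ pairwise non-adjacent neighbors in distinct blocks.

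Haxell~\cite{Haxell95,Haxell01} proved that if there is no independent transversal, then some non-empty set $\cB$ of blocks is dominated by at most $2(|\cB|-1)$ vertices. The constant $2$ is optimal~\cite{ST}. Her argument was turned into a local search for max-min allocation in~\cite{AFS}, which was made quasi-polynomial in~\cite{PS} and polynomial in~\cite{AKS}. Annamalai~\cite{Annamalai} then treated hypergraph matchings. Graf and Haxell~\cite{GH} gave the general statement: in an $r$-claw-free graph one can find an independent transversal, or a set $\cB$ dominated by at most $(2+\eps)(|\cB|-1)$ vertices, in time $n^{f(r,\eps)}$. The exponent grows polynomially with $r/\eps$, so the bound is of no use for general graphs. When the hypothesis is a bound on the maximum degree, large claws can be removed by sparsification~\cite{GHH}. For the domination statement itself, claw-freeness has remained an assumption.

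Reconfiguration is in the same state. A \emph{move} on a partial transversal $M$ replaces a vertex of $M$ by another vertex of the same block that has no neighbor in $M$. Buys, Kang and Ozeki~\cite{BKO} showed that moves connect all independent transversals if $G$ has maximum degree $\Delta$ and the blocks have size at least $2\Delta+1$. With blocks of size at least $4\Delta$, linearly many single-block changes suffice~\cite{CHKW}. Wdowinski~\cite{Wdowinski} proved connectivity whenever no non-empty set $\cB$ of blocks is dominated by $2|\cB|$ vertices. He asked how long the sequences of moves must be and whether they can be found efficiently. Hajebi and Haxell~\cite{HH} answered both questions for $r$-claw-free graphs with $2+\eps$ in place of $2$, again with an exponent depending on $r$.

\paragraph{Our results.}
Section~\ref{sec:weights} contains two elementary lemmas on fractional domination. They take over the role that the bound on claws has in earlier work.

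In Section~\ref{sec:main}, we give a deterministic algorithm for all graphs. Given $\eps$ and an integer $\ell\geq1$, it finds an independent transversal, or a set $\cB$ of blocks together with at most $(2+\eps)(|\cB|-1)$ vertices that dominate all but an $e^{-\ell}$ fraction of each block of $\cB$. The exponent of the running time is $O(\eps^{-1}\log(2\ell/\eps))$. For fixed $\eps$, this gives:
\begin{itemize}
\item polynomial time on all graphs, for every fixed $\ell$;
\item time $n^{O(\log\log n)}$ on all graphs, with complete domination;
\item time $n^{O(\log r)}$ on $r$-claw-free graphs ($r\geq2$), with complete domination.
\end{itemize}
We do not obtain polynomial time and complete domination simultaneously on all graphs.

In Section~\ref{sec:appl}, we prove the same bounds for reconfiguration and for matchings in bipartite hypergraphs of unbounded rank. We also explain where the factor $\log\log n$ comes from.

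The algorithm builds on Haxell's alternating trees. Layers of logarithmic depth, updates made in batches, and a cap on the number of candidates in a block come from~\cite{PS,AKS,Annamalai,GH}. A recursion of logarithmic depth that moves obstructing vertices first was used for recoloring by Bousquet and Perarnau~\cite{BP}. The new ingredient is a sequence of buffers that converts candidates with many obstructions into candidates with few. Each buffer loses a large factor, but it only makes recursive calls that are cheaper by a larger one.

\section{Fractional domination}\label{sec:weights}

We begin with notation. For a set $\cB$ of blocks, $V(\cB)$ is their union. If $M$ is a partial transversal, the \emph{blockers} of a vertex $x$ are the elements of $M(x)=M\cap N(x)$, and $M(X)=M\cap N(X)$ for a set $X$. The weight of a set is the sum of the weights of its elements.

Fix an integer $\ell\geq1$. If $G$ is $\ell$-claw-free, we say that $D$ \emph{covers} a block $A$ when $D$ dominates $A$. Otherwise, $D$ \emph{covers} $A$ when $|A\setminus N(D)|\leq e^{-\ell}|A|$. For $\ell>\ln n$, covering is the same as dominating in every graph.

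The first lemma is the greedy rounding of a fractional cover~\cite{Lovasz}, stopped early.

\begin{lemma}\label{lem:round}
Let $a\geq1$, let $\cO$ be a set of at most $k$ blocks, let $R\subseteq V$, and let $M$ be a partial transversal. Suppose that non-negative weights $w$ on $M$ satisfy $w(M)\leq 4k/a$, and $w(M(x))\geq1$ for all $x\in V(\cO)\setminus N(R)$. Then one can find in polynomial time $C\subseteq M$ and $\cO'\subseteq\cO$ such that $R\cup C$ covers every block of $\cO'$ and
\[
|C|+3|\cO\setminus\cO'|\leq 11(\ell+\ln a)\,k/a .
\]
\end{lemma}

\begin{proof}
Let $W=V(\cO)\setminus N(R)$ and $\tau=4k/a$. At most $\ell\tau$ vertices have weight at least $1/\ell$. If every vertex of $W$ has a neighbor among them, take them as $C$ and put $\cO'=\cO$. This happens if $W$ is empty. It also happens if $G$ is $\ell$-claw-free, since then every vertex has fewer than $\ell$ blockers.

In the remaining case $W\neq\emptyset$, so $\tau\geq1$. Give every vertex of a block $A$ the mass $1/|A|$, and write $\mu$ for mass. Then $\mu(W)\leq k$. Every $W'\subseteq W$ satisfies
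\[
\sum_{y\in M}w(y)\,\mu(N(y)\cap W')\geq\mu(W'),
\]
so some $y\in M$ is adjacent to at least a $1/\tau$ fraction of the mass of $W'$. Apply this repeatedly to the undominated part of $W$. After at most $\lceil\tau(\ell+\ln a)\rceil\leq2\tau(\ell+\ln a)$ choices, we have a set $C$ with $\mu(W\setminus N(C))\leq e^{-\ell}k/a$. So at most $k/a$ blocks of $\cO$ are not covered by $R\cup C$. Let $\cO'$ consist of the others.
\end{proof}

The weights will be the exponential weights used in online packing~\cite{AAP}. For a set $Q\subseteq V$ and an integer $k\geq1$, put
\[
w_{Q,k}(y)=\frac{2^{|N(y)\cap Q|}-1}{k}.
\]
Call $Q$ \emph{$k$-spread} with respect to $M$ if $w_{Q,k}(M)\leq2|Q|$ and every vertex of $M$ has at most $1+\log_2k$ neighbors in $Q$. The empty set is $k$-spread.

\begin{lemma}\label{lem:spread}
A $k$-spread set $Q$ remains $k$-spread after either of the following operations:
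\begin{enumerate}
\item[(i)] adding a vertex $x\notin Q$ with $|M(x)|\leq k$ and $w_{Q,k}(M(x))<1$;
\item[(ii)] making a move on $M$ whose new vertex is not in $N(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the total weight grows by $w_{Q,k}(M(x))+|M(x)|/k<2$. Each $y\in M(x)$ had weight less than $1$, and hence at most $\log_2k$ neighbors in $Q$, before $x$ was added. In (ii), the vertex that enters $M$ has weight $0$ and no neighbor in $Q$.
\end{proof}

\section{Finding independent transversals}\label{sec:main}

This section proves our main result.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given a partitioned graph, a rational $\eps\in(0,1]$ and an integer $\ell\geq1$, returns one of the following:
\begin{enumerate}
\item[(i)] an independent transversal;
\item[(ii)] a non-empty set $\cB$ of blocks and a set $D$ of at most $(2+\eps)(|\cB|-1)$ vertices such that $|A\setminus N(D)|\leq e^{-\ell}|A|$ for all $A\in\cB$.
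\end{enumerate}
If $\ell>\ln n$ or the graph is $\ell$-claw-free, then in (ii) the set $D$ dominates every block of $\cB$. The running time is $n^{O(1)}K$, where
\[
K=(3m/\eps)^{O(\eps^{-1}\log(2\ell/\eps))}.
\]
\end{theorem}

After decreasing $\eps$ by a factor of at most $2$, we may assume that $1/\eps$ is an integer. Set
\[
\lambda=2+\eps,\qquad u=6/\eps,\qquad a=10^4\ell/\eps^3,\qquad c=\lceil150\,\eps^{-1}\ln a\rceil .
\]
Since $\ln a\leq14\ell/\eps$, we have
\begin{equation}\label{eq:a}
11(\ell+\ln a)+u+11\leq182\ell/\eps\leq\eps^2a/16 .
\end{equation}

The algorithm maintains a partial transversal $M$. To make room for a new vertex, it must move the blockers of that vertex, which may in turn require other vertices to move. We describe such a task as follows. A \emph{request} is a triple $(S,P,s)$ with
\[
P\subseteq V,\qquad S\subseteq M\cap P\cap N(P),\qquad s>0,\qquad s\geq\eps|S|/2 .
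\]
Here $S$ is the set of vertices that we want to move, $P$ is the set of vertices whose neighborhoods must be avoided, and $s$ is the \emph{slack}. A move is \emph{allowed} if its new vertex is not in $N(P)$ and its old vertex is not in $P\setminus S$. A block is \emph{frozen} if, when the request is made, it misses $M$ or its vertex in $M$ lies in $P\setminus S$.

A \emph{certificate} for the request is a pair $(\cB,D)$ such that no block of $\cB$ is frozen, $D\cup P$ covers every block of $\cB$, and
\begin{equation}\label{eq:cert}
|D|\leq\lambda(|\cB|-|S|)+s .
\end{equation}
If $s\geq\lambda|S|$, then $(\emptyset,\emptyset)$ is a certificate, and we call the request \emph{trivial}. A non-trivial request has $s<3|S|\leq3m$. The slack will grow geometrically along the recursion, which therefore has logarithmic depth.

\begin{lemma}\label{lem:push}
There is a recursive procedure that, given a request $(S,P,s)$, makes only allowed moves and either removes at least $|S|/a$ vertices of $S$ from $M$ or returns a certificate. In total it handles at most $2(3m/s)^c$ non-trivial requests. Each of them, not counting its recursive calls, takes $(na)^{O(1)}$ operations and makes at most $m$ moves.
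\end{lemma}

\begin{proof}
Put $a_j=a^{2^{j-1}}$ for $j\geq1$ and $k_j=a_{j+1}^4$ for $j\geq0$. Thus $a_1=a$, $a_{j+1}=a_j^2$ and $\sum_j1/a_j\leq2/a$. Let $J\geq1$ be the least integer with $k_J\geq m$.

A \emph{source block} is a block that meets $S$. Each call of the procedure keeps its own sets $X,Q_1,\dots,Q_J$ of candidates, all lying in source blocks. We write $Q_0=X$, $Q=Q_1\cup\dots\cup Q_J$ and $w_j=w_{Q_j,k_j}$. A candidate enters the buffer $Q_J$ and descends towards $X$ as it loses blockers, unless it is discarded on the way. We use the following terms.
\begin{itemize}
\item The buffer $Q_j$, $j\geq1$, is \emph{full} if $|Q_j|\geq|S|/a_j$.
\item A source block is \emph{ready} if it contains a vertex of $X$ with no blocker.
\item A source block is \emph{open} if it is not ready, misses $Q$, and contains fewer than $u$ vertices of $X$.
\item A vertex $x$ is \emph{addable} if it lies in an open block, $x\notin N(P\cup X\cup Q\cup M(X))$, and $w_j(M(x))<1$ for all $1\leq j\leq J$.
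\end{itemize}

\medskip\noindent\textbf{Procedure $\Push(S,P,s)$.}
If the request is trivial, return $(\emptyset,\emptyset)$. Otherwise start with $X,Q_1,\dots,Q_J$ empty, and repeatedly perform the first of the following steps that applies.
\begin{enumerate}
\item If at least $|S|/a$ blocks are ready, move the vertex of $M$ in each of them to a vertex of $X$ with no blocker, and return \emph{success}.

\item If there is an addable vertex, add it to $Q_J$. Then, for $j=J,\dots,1$ in this order, \emph{flush} $Q_j$ if it is full. A flush has two parts.
\begin{enumerate}
\item While the set $Z=M(Q_j)$ has at least $2a_j|S|$ elements, call
\[
\Push(Z,\;P\cup X\cup Q\cup Z,\;|Z|/2).
\]
If this returns a certificate $(\cB,D)$, return $(\cB,\,D\cup X\cup Q\cup Z)$.
\item Among the vertices of $Q_j$ with at most $k_{j-1}$ blockers, choose a maximal family whose sets of blockers are pairwise disjoint. Add this family to $Q_{j-1}$ and empty $Q_j$.
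\end{enumerate}

\item Let $Z=M(X)$, let $P'=P\cup X\cup Q\cup Z$, and let $\cO$ be the set of open blocks. Apply Lemma~\ref{lem:round} with $k=|S|$, $R=P'$ and $w=w_1+\dots+w_J$ to obtain $C$ and $\cO'$. Call
\[
\Push\bigl(Z,\;P',\;s-\eps s/8+\eps|Z|/2\bigr).
\]
If this returns a certificate $(\cB,D)$, return $(\cB\cup\cO',\,D\cup X\cup Q\cup Z\cup C)$.
\end{enumerate}

In both kinds of recursive call, $Z\subseteq M\cap N(X\cup Q)$, and the new slack is positive and at least $\eps|Z|/2$. So the arguments form a request.

\begin{claim}\label{cl:growth}
Consider a non-trivial recursive call with slack $s'$. If it is made in a flush of $Q_j$, then $s'\geq\sqrt{a_j}\,s$. If it is made in Step~3, then $|Z|\geq7s/20$ and $s'\geq(1+\eps/20)s$.
\end{claim}

\begin{proof}
In a flush, $s'\geq a_j|S|\geq a_js/3\geq\sqrt{a_j}\,s$. In Step~3, the inequality $s'<\lambda|Z|$ reads $(1-\eps/8)s<(2+\eps/2)|Z|$. Hence $|Z|\geq7s/20$, and $s'\geq s-\eps s/8+7\eps s/40=(1+\eps/20)s$.
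\end{proof}

As non-trivial requests have slack less than $3m$, the depth of the recursion is bounded. We may therefore assume by induction that the lemma holds for every recursive call.

\paragraph{Correctness.}
Candidates lie outside $N(P)$, so $Z\cap P=\emptyset$ in every recursive call. Such a call therefore removes no vertex of $P$ from $M$, and brings no vertex of $N(P\cup X\cup Q)$ into $M$. This has three consequences. Its moves are allowed for $(S,P,s)$. The set $S$ stays in $M$ until Step~1. Finally, the set $M(x)$ can only shrink while $x$ belongs to $X\cup Q$.

\begin{claim}\label{cl:inv}
Until Step~1 is performed, the following properties hold.
\begin{enumerate}
\item[(i)] The set $X\cup Q$ is independent and has at most $u$ vertices in each block.
\item[(ii)] If $x\in Q_j$ with $j\geq1$, then $M(x)\cap M(X)=\emptyset$ and $w_i(M(x))<1$ for $1\leq i<j$.
\item[(iii)] Each buffer $Q_j$, $j\geq1$, is $k_j$-spread.
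\item[(iv)] The sets $M(x)$, $x\in X$, are pairwise disjoint and have at most $a^4$ elements each.
\end{enumerate}
\end{claim}

\begin{proof}
Recursive calls preserve all four properties, by the remarks above and Lemma~\ref{lem:spread}(ii). Adding an addable vertex to $Q_J$ preserves them by the definition of addability, Lemma~\ref{lem:spread}(i) and $k_J\geq m$.

It remains to consider part (b) of a flush of $Q_j$. No buffer is full when Step~2 begins. So a buffer other than $Q_J$ is flushed only just after the next higher one, and $Q_{j+1},\dots,Q_J$ are empty at this point. The only set that grows is $Q_{j-1}$, and afterwards all buffers above it are empty. The transferred vertices already satisfy what (ii) requires of members of $Q_{j-1}$. Thus (ii) is preserved, and so is (i).

The transferred vertices have pairwise disjoint sets of at most $k_{j-1}$ blockers. If $j\geq2$, adding one of them does not change the $w_{j-1}$-weight of the blockers of another, which is less than $1$ by (ii). Hence Lemma~\ref{lem:spread}(i) applies to each in turn and gives (iii). If $j=1$, their blockers lie outside $M(X)$ by (ii), which gives (iv).
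\end{proof}

The moves of Step~1 are valid. Their new vertices are pairwise non-adjacent and have no blocker. They lie outside $N(P)$, so they differ from the old vertices, which lie in $S\subseteq N(P)$. These moves are allowed and remove at least $|S|/a$ vertices of $S$.

Next we check the certificates. Every block that is frozen for $(S,P,s)$, and every source block, is frozen for each recursive call. So the family that we return contains no frozen block, and in Step~3 the sets $\cB$ and $\cO'$ are disjoint. The blocks of $\cB$ remain covered, because we add $X\cup Q\cup Z$ to $D$.

In a flush, Claim~\ref{cl:inv}(i) and $|Z|/2\geq a|S|\geq(u+3)|S|$ give
\[
|D\cup X\cup Q\cup Z|\leq\lambda(|\cB|-|Z|)+\frac{|Z|}{2}+u|S|+|Z|\leq\lambda|\cB|-3|S|,
\]
which implies~\eqref{eq:cert}.

In Step~3 no buffer is full, so $|Q|\leq2|S|/a$, and $w(M)\leq4|S|/a$ by Claim~\ref{cl:inv}(iii). No vertex is addable, so $w(M(x))\geq1$ for all $x\in V(\cO)\setminus N(P')$. Hence Lemma~\ref{lem:round} applies, and $P'\cup C$ covers the blocks of $\cO'$.

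Let $g<|S|/a$ be the number of ready blocks. By Claim~\ref{cl:inv}(iv), at most $|Z|$ vertices of $X$ have a blocker. Therefore
\[
|X|\leq|Z|+ug\qquad\text{and}\qquad|S|-|\cO|\leq g+|Q|+|Z|/u .
\]
Let $D'=D\cup X\cup Q\cup Z\cup C$, and let $s'$ be the slack of the recursive call. Using $\lambda\leq3$ and $3/u=\eps/2$, we obtain
\begin{align*}
|D'|-\lambda(|\cB|+|\cO'|-|S|)
&\leq s'-\lambda|Z|+\bigl(2|Z|+ug+|Q|+|C|\bigr)+3\bigl(g+|Q|+|Z|/u+|\cO\setminus\cO'|\bigr)\\
&=s-\frac{\eps s}{8}+(u+3)g+4|Q|+|C|+3|\cO\setminus\cO'|\\
&\leq s-\frac{\eps s}{8}+\bigl(u+11+11(\ell+\ln a)\bigr)\frac{|S|}{a}.
\end{align*}
By~\eqref{eq:a}, the last term is at most $\eps^2|S|/16\leq\eps s/8$. So~\eqref{eq:cert} holds here too.

\paragraph{Termination and number of calls.}
We first count what happens within a single non-trivial call. No vertex ever leaves $X$, so at most $u|S|$ vertices enter it.

\begin{claim}\label{cl:count}
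Step~3 is performed at most $a^6$ times, and $Q_j$ is flushed fewer than $a_j^{14}$ times.
\end{claim}

\begin{proof}
At most $a^4u|S|$ vertices ever enter $M(X)$. A successful call in Step~3 is non-trivial. By Claim~\ref{cl:growth}, it removes at least $|Z|/a\geq7\eps|S|/(40a)$ vertices from $M(X)$. Any other call ends the procedure. So Step~3 is performed at most $1+40a^5u/(7\eps)\leq a^6$ times.

Now consider a flush of $Q_j$ that reaches part (b). Then $|M(Q_j)|<2a_j|S|$. By Claim~\ref{cl:inv}(iii), each vertex of $M$ has at most $1+8\log_2a_j\leq a_j/2$ neighbors in $Q_j$. Since $Q_j$ is full,
\[
\sum_{x\in Q_j}|M(x)|\leq a_j^2|S|\leq a_j^3|Q_j| .
\]
Thus at least half of the vertices of $Q_j$ have at most $a_j^4=k_{j-1}$ blockers. Choosing one of them excludes at most $a_j^5/2$ vertices, itself included. So the flush adds at least $|Q_j|/a_j^5\geq|S|/a_j^6$ vertices to $Q_{j-1}$.

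Let $F_j$ be the number of flushes of $Q_j$ that are started. All but possibly the last reach part (b), so $F_1\leq ua^6+1$. For $j\geq2$, the flushes of $Q_{j-1}$ divide those of $Q_j$ into at most $F_{j-1}+1$ runs. A run has length at most $a_j^6$, because that many completed flushes would fill $Q_{j-1}$. Hence $F_j\leq a_j^6(F_{j-1}+1)$. Since $a_{j-1}^{14}=a_j^7$, induction gives $F_j+1\leq a_j^{14}$.
\end{proof}

Each successful call within a flush multiplies $|M(Q_j)|$ by at most $1-1/a$, so a flush makes at most $1+a\ln m$ calls. At most $m$ vertices are added to $Q_J$ before its next flush. Also, either $J=1$ or $a_J^4<m$. With Claim~\ref{cl:count}, this shows that the procedure stops after $(na)^{O(1)}$ operations of its own. Its own moves are those of Step~1, and there are at most $m$ of them.

We now sum $(s/s')^c$ over the non-trivial calls that it makes directly, where $s'$ is the slack of the call. As $\ln(1+\eps/20)\geq\eps/21$, Claims~\ref{cl:growth} and~\ref{cl:count} show that Step~3 contributes at most
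\[
a^6e^{-c\eps/21}\leq1/a .
\]
Within one flush of $Q_j$, the slacks decrease by a factor of at least $(1-1/a)^{-1}$ from each call to the next, and all are at least $\sqrt{a_j}\,s$. So this flush contributes at most
\[
a_j^{-c/2}\sum_{i\geq0}(1-1/a)^{ic}\leq a\,a_j^{-c/2}.
\]
Since $c\geq32$, all flushes together contribute at most $\sum_ja_j^{15-c/2}\leq2/a$. The whole sum is therefore at most $3/a\leq1/2$. By induction, the total number of non-trivial requests is at most
\[
1+\sum2(3m/s')^c\leq1+(3m/s)^c\leq2(3m/s)^c,
\]
where the last step uses $s<3m$. Lemma~\ref{lem:push} follows.
\end{proof}

The next lemma starts the recursion. We state it in a form that also serves for reconfiguration.

\begin{lemma}\label{lem:root}
Let $M$ be a partial transversal, let $\cI$ be a non-empty set of blocks that miss $M$, and let $F\subseteq V$. In time $n^{O(1)}K$, and after at most $K$ moves whose new vertices lie outside $N(F)$, one can find one of the following:
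\begin{enumerate}
\item[(i)] a vertex of $V(\cI)$ with no neighbor in $F$ or in the current set $M$;
\item[(ii)] a set $\cB$ of blocks disjoint from $\cI$ and a set $D$ with $|D|\leq\lambda|\cB|$ such that $D\cup F$ covers every block of $\cB\cup\cI$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $X=\emptyset$ and repeat the following. If a vertex of $X$ has no blocker, return it. Otherwise, if some vertex of $V(\cI)$ lies outside $N(F\cup X\cup M(X))$, add it to $X$. Otherwise put $Z=M(X)$, so that $F\cup X\cup Z$ dominates the blocks of $\cI$. If $Z=\emptyset$, then $X=\emptyset$ and we return $(\emptyset,\emptyset)$. If not, call $\Push(Z,F\cup X\cup Z,\eps|Z|)$.

The sets $M(x)$, $x\in X$, are pairwise disjoint and can only shrink. At each call they are non-empty, so $|X|\leq|Z|\leq m$. If the call returns a certificate $(\cB,D)$, then $\cB$ avoids the blocks of $\cI$, which are frozen, and
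\[
|D\cup X\cup Z|\leq\lambda(|\cB|-|Z|)+\eps|Z|+2|Z|=\lambda|\cB| .
\]
We then return $(\cB,D\cup X\cup Z)$.

Up to the last call, at most $m$ vertices have entered $X$, each with at most $m$ blockers. A successful call removes at least one of these blockers, so there are at most $m^2+1$ calls. Each has slack at least $\eps$, and hence leads to at most $2(3m/\eps)^c$ non-trivial requests. The factors that are polynomial in $m$ and $a$ are absorbed in $K$. So is the cost of arithmetic on slacks, since the recursion has depth $O(\eps^{-1}\log(3m/\eps))$ and each level multiplies the denominator by at most $8/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $M=\emptyset$. While some block $A$ misses $M$, apply Lemma~\ref{lem:root} with $\cI=\{A\}$ and $F=\emptyset$. In outcome (i), add the vertex to $M$. In outcome (ii), the $|\cB|+1$ blocks of $\cB\cup\{A\}$ are covered by at most $(2+\eps)|\cB|$ vertices, and we stop. There are at most $m$ iterations.
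\end{proof}

\section{Reconfiguration and hypergraph matchings}\label{sec:appl}

We first remove claw-freeness from the result of Hajebi and Haxell. As in their proof~\cite{HH}, we modify the common part of two transversals while avoiding the neighborhood of their symmetric difference.

\begin{theorem}\label{thm:reconf}
There is a deterministic algorithm that, given $\eps$, $\ell$ and two independent transversals $M_1,M_2$ of a partitioned graph, returns in time $n^{O(1)}K$ one of the following:
\begin{enumerate}
\item[(i)] a sequence of at most $K$ moves that transforms $M_1$ into $M_2$;
\item[(ii)] a non-empty set $\cB$ of blocks and a set of at most $(2+\eps)|\cB|$ vertices that covers every block of $\cB$.
\end{enumerate}
Here $K=(3m/\eps)^{O(\eps^{-1}\log(2\ell/\eps))}$.
\end{theorem}

\begin{proof}
Suppose that $M_1\neq M_2$, and let $\cI$ be the set of blocks on which they differ. Apply Lemma~\ref{lem:root} with $M=M_1\cap M_2$ and $F=M_1\mathbin{\triangle}M_2$. The new vertex of each move has no neighbor in $M\cup F$, so the move can be made in both transversals.

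In outcome (i) we obtain a vertex $x\in V(\cI)$ with no neighbor in either transversal. With at most one more move in each, both contain $x$, and they differ on fewer blocks. If this outcome always occurs, they coincide after at most $m$ iterations. Moves are reversible, so the two sequences combine into one from $M_1$ to $M_2$.

In outcome (ii), the set $D\cup F$ covers the blocks of $\cB\cup\cI$ and has at most $\lambda|\cB|+2|\cI|\leq\lambda|\cB\cup\cI|$ elements.
\end{proof}

Taking $\ell=\lceil\ln n\rceil+1$, or $\ell=r$, gives the following answer to Wdowinski's questions under a slightly stronger domination hypothesis.

\begin{corollary}
Fix $\eps>0$, and suppose that no non-empty set $\cB$ of blocks is dominated by at most $(2+\eps)|\cB|$ vertices. Then any two independent transversals are joined by a sequence of $n^{O(\log\log n)}$ moves. If the graph is $r$-claw-free with $r\geq2$, they are joined by $(2m)^{O(\log r)}$ moves. In each case such a sequence can be found in time at most $n^{O(1)}$ times the stated bound.
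\end{corollary}

A \emph{bipartite hypergraph} has vertex set $A\cup B$, and each edge contains exactly one vertex of $A$. A \emph{perfect matching} is a set of $|A|$ disjoint edges. Suppose that each edge has at most $k$ vertices in $B$. Haxell~\cite{Haxell95} proved that there is a perfect matching unless, for some non-empty $S\subseteq A$, at most $(2k-1)(|S|-1)$ vertices of $B$ meet all edges at $S$. The exponent in Annamalai's algorithmic version~\cite{Annamalai} grows polynomially with $k$. The next statement has a slightly larger threshold than his, but $k$ may be part of the input.

\begin{corollary}
Fix $\eps>0$. Given a bipartite hypergraph with $n$ edges, each having at most $k$ vertices in $B$, one can find a perfect matching, or a non-empty set $S\subseteq A$ together with at most $(2+\eps)k(|S|-1)$ vertices of $B$ that meet all edges at $S$. Up to a polynomial factor, the running time is
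\[
n^{O(\log(1+\min\{k,\,\log n\}))}.
\]
If a fixed positive fraction of the edges at each vertex of $S$ may be missed, the running time is polynomial, with an exponent independent of $k$.
\end{corollary}

\begin{proof}
A vertex of $A$ that lies in no edge can be returned as $S$. Otherwise, form the graph on the edges of the hypergraph in which two edges are adjacent when they share a vertex of $B$. Make one block from the edges at each vertex of $A$. Independent transversals are perfect matchings, and the graph is $(k+1)$-claw-free. Every edge in $N(D)$ contains one of the at most $k|D|$ vertices of $B$ used by $D$. Now apply Theorem~\ref{thm:main} with $\ell=\min\{k,\lceil\ln n\rceil\}+1$ for the first statement, and with $\ell$ constant for the second.
\end{proof}

The exponent in Theorem~\ref{thm:main} depends on $n$ only through the choice of $\ell$ in Lemma~\ref{lem:round}, and a logarithmic loss in that rounding is unavoidable for complete domination. Indeed, let $|M|=2p$, and take a block with one vertex for each $p$-subset of $M$, adjacent to exactly that subset. The weights $1/p$ have total $2$ and give every vertex of the block blockers of weight $1$. Yet dominating the block takes $p+1=\Theta(\log n)$ vertices. It remains open whether complete domination by $(2+\eps)(|\cB|-1)$ vertices can be achieved in polynomial time on all graphs.

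\end{document}
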